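# Flip distance and the number of tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two triangulations of a convex polygon glue to a triangulated sphere, and their flip distance is at least the number of tetrahedra needed to fill this sphere. Z. Wang conjectured that the ratio of these numbers is always less than $3/2$. We disprove the conjecture: the supremum of the ratio is at least $11/7$. We also show that it is at most $1.999$, so the trivial upper bound $2$ is not sharp either.

## §1. Introduction

The flip distance between triangulations of a convex polygon, or equivalently the rotation distance between binary trees, is hard to bound from below. The classical method, due to Sleator, Tarjan and Thurston [6], is three-dimensional. Let $T,T'$ be triangulations of a convex $n$-gon, $n\ge4$, with no common diagonal; we call $(T,T')$ a *pair*. Gluing them along the boundary gives a triangulated sphere $\Sigma(T,T')$. Denote by $\operatorname{tet}(T,T')$ the least number of tetrahedra in a triangulated ball with this boundary. Every flip can be viewed as a tetrahedron, and so the flip distance satisfies
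$$\operatorname{flip}(T,T')\ge\operatorname{tet}(T,T').$$
Combined with hyperbolic volume, this gives the diameter $2n-10$ of the flip graph for large $n$ [6]. Pournin [5] proved the same value for all $n>12$ by a different method.

How much can the inequality lose? Both sides lie between $n-3$ and $2(n-3)$, so
$$\gamma=\sup_{(T,T')}\frac{\operatorname{flip}(T,T')}{\operatorname{tet}(T,T')}$$
is at most $2$. The best examples known so far are Wang's [7], with $\operatorname{flip}=3s+1$ and $\operatorname{tet}=2s+3$ for $s\ge2$. They led to the following conjecture.

**Conjecture 1** [7, Remark in §3]. *Every pair satisfies $\operatorname{flip}(T,T')<\frac32\operatorname{tet}(T,T')$.*

We show that the conjecture is false, and that
$$11/7\le\gamma\le1.999 .$$
The exact value of $\gamma$ is not determined here.

Our tools are blow-ups and conflict graphs. They were introduced for non-crossing spanning trees by Bjerkevik, Kleist, Ueckerdt and Vogtenhuber [1]. Dorfer [3] adapted them to triangulations to prove that the flip distance problem is NP-complete. The constants $14/9$ and $11/7$ found below also occur, in [1] and [2] respectively, in lower bounds for the diameter of the flip graph of spanning trees. Trees have additional kinds of conflicts, so those examples do not automatically carry over.

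In §2 we fix conventions. In §3 we recall blow-ups and estimate both quantities for them. The examples are constructed in §4. In §5 we disprove Conjecture 1 (Theorem 2) by reducing it to a weighted count (Theorem 3). In §6 we construct short flip sequences for arbitrary blow-ups (Theorem 4), using a partition whose existence is proved in the Appendix. In §7 we show that a pair with few tetrahedra decomposes into blow-ups of small pairs, and deduce the upper bound (Theorem 5).

## §2. Fillings and fans

Our triangulations of the ball are simplicial and may have interior vertices. The following result shows that other conventions, including the non-simplicial decompositions of [7], give the same number $\operatorname{tet}$. It is not needed otherwise.

**Theorem 1** [4]. *For a simplicial 2-sphere $\Sigma$, every integral 3-chain of least $\ell^1$-norm whose boundary is the fundamental cycle of $\Sigma$ is a simplicial triangulation of the ball without interior vertices.*

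The *fan* at a vertex $c$ of a polygon is the triangulation all of whose diagonals contain $c$. The next lemma is standard [6].

**Lemma 1.** *Any triangulation of an $m$-gon is at most $m-3$ flips away from any given fan. Two triangulations that share some triangles can be joined by at most $2(m-3)$ flips that leave these triangles untouched.*

*Proof.* Unless the triangulation is the fan at $c$, some triangle at $c$ has a diagonal as its opposite side. Flipping this diagonal raises the degree of $c$. For the second statement, pass through a fan in each polygon that remains after the shared triangles are removed. ∎

## §3. Blow-ups and conflicts

We follow [3], with weights added. For a side $e$ of the polygon, let $a(e)$ and $b(e)$ be the third vertices of the triangles of $T$ and $T'$ on $e$. We call them the *apexes* of $e$. They are distinct, since $T$ and $T'$ have no common diagonal.

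**Definition 1.** A *marked pair* is a pair with a set $E$ of pairwise disjoint sides, called *marked*, such that no apex of a marked side is an endpoint of a marked side. Given $\beta\colon E\to\mathbb Z_{\ge0}$, insert $\beta(e)$ new vertices into each $e\in E$, and join them to $a(e)$ in $T$ and to $b(e)$ in $T'$. The resulting pair $(T_\beta,T'_\beta)$ is the *blow-up*.

Throughout, $m$ is the number of vertices before the blow-up, $q=|E|$, and $\beta(A)=\sum_{e\in A}\beta(e)$.

**Definition 2.** For distinct $e,f\in E$, write $e\to f$ if the segment from the midpoint of $e$ to $a(e)$ crosses the segment from the midpoint of $f$ to $b(f)$. Write $e\leftrightarrow f$ if both $e\to f$ and $f\to e$. A set $A\subset E$ is *independent* if it contains no $e,f$ with $e\leftrightarrow f$.

The next lemma is a version of the estimate underlying [1] and [3].

**Lemma 2.** *If $\beta(A)\le\alpha$ for every independent set $A$, then*
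$$\operatorname{flip}(T_\beta,T'_\beta)\ge2\beta(E)-\alpha-q(q-1).$$

*Proof.* Number the flips of a sequence from $T_\beta$ to $T'_\beta$. For a new vertex $v$ on $e$, let $\operatorname{out}(v)$ be the number of the first flip that removes $v\,a(e)$. Let $\operatorname{in}(v)$ be the number of the first flip that inserts $v\,b(e)$. Both maps are injective. So the length of the sequence is at least $2\beta(E)$ minus the number of coincidences $\operatorname{out}(v)=\operatorname{in}(w)$.

Crossing diagonals are never present together. Hence
$$e\to f\quad\Longrightarrow\quad\operatorname{out}(v)\le\operatorname{in}(w)\ \text{ for all new } v\in e,\ w\in f.\tag{1}$$
Consider a coincidence with $v\in e$, $w\in f$ and $e\ne f$. The two diagonals cross, so $e\to f$. By (1), $\operatorname{out}(v)$ is the largest value of $\operatorname{out}$ on $e$. There are therefore at most $q(q-1)$ such coincidences.

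Let $A$ be the set of sides $e$ for which a coincidence with $v,w\in e$ occurs, say at the flip $t(e)$. The numbers $t(e)$ are distinct. By (1), $e\to f$ implies $t(e)<t(f)$ for $e,f\in A$. Thus $A$ is independent, and these coincidences number at most $\beta(A)\le\alpha$. ∎

Conflicts place no such restriction on fillings.

**Lemma 3.** *Suppose that the segments $a(e)b(e)$, $e\in E$, are distinct and are not edges of $\Sigma(T,T')$. If $\beta\ge1$ on $E$, then*
$$\operatorname{tet}(T_\beta,T'_\beta)\le\beta(E)+q+2m-4.$$

*Proof.* No triangle of $\Sigma(T,T')$ contains two marked sides. Replacing each marked edge $e$ by $a(e)b(e)$ therefore gives a simplicial sphere with $2m-4$ triangles. Take the cone over it with a new vertex.

For $e\in E$, let $v_0,\dots,v_{\beta(e)+1}$ be the path that replaces $e$ in the blow-up. Attach the join of this path with the edge $a(e)b(e)$. This join is a ball with $\beta(e)+1$ tetrahedra. It meets the previous complex exactly in the two triangles $a(e)b(e)v_0$ and $a(e)b(e)v_{\beta(e)+1}$, which form a disk in the boundary of each. After all the attachments we have a simplicial ball with boundary $\Sigma(T_\beta,T'_\beta)$. ∎

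**Example.** Take an octagon with two marked sides and the cyclic order $e,\ b(f),\ a(e),\ f,\ b(e),\ a(f)$. Then $e\leftrightarrow f$. For $\beta\equiv\lambda$ the lemmas give $\operatorname{flip}\ge3\lambda-2$ and $\operatorname{tet}\le2\lambda+14$. Up to a bounded number of vertices, this is Wang's example. To exceed $3/2$, we need weights for which every independent set has less than half of the total.

## §4. A marked pair built from a triangulated $k$-gon

Fix $k\ge3$ and any triangulation $\Gamma$ of a convex $k$-gon. Its vertices are labelled counterclockwise by residues modulo $k$. We count the sides of the $k$-gon among the $2k-3$ edges of $\Gamma$.

List the neighbors of a vertex $i$ as $l_1,\dots,l_d$, in the order in which they occur in $i+1,i+2,\dots,i-1$. Thus $l_1=i+1$ and $l_d=i-1$. Denote this order by $<_i$.

Form a new polygon by replacing each vertex $i$ with the following counterclockwise string:
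$$e_{il_d}\,x_{il_d}\ \cdots\ e_{il_1}\,x_{il_1}\quad y_i\ \ z_i\quad w_{il_d}\,f_{il_d}\ \cdots\ w_{il_1}\,f_{il_1}.$$
Each of the letters $x,y,z,w$ is one vertex. Each $e_{il}$ and each $f_{il}$ is a marked side, with two endpoints of its own. So $m=26k-36$ and $q=8k-12$. Prescribe the apexes by
$$a(e_{il})=z_i,\qquad b(e_{il})=x_{li},\qquad a(f_{il})=w_{li},\qquad b(f_{il})=y_i .$$

**Lemma 4.**

a) *There is a marked pair with these apexes.*

b) *It satisfies the hypothesis of Lemma 3 on the segments $a(e)b(e)$.*

c) *For every edge $il$ of $\Gamma$, we have $e_{il}\leftrightarrow e_{li}$ and $f_{il}\leftrightarrow f_{li}$. Moreover, $e_{il}\leftrightarrow f_{ij}$ whenever $l\le_i j$.*

*Proof.* We begin with c), which depends only on the apexes. For an edge $il$ we have the cyclic order
$$e_{il},\ x_{il},\ y_i,\ z_i,\ w_{il},\ f_{il},\quad e_{li},\ x_{li},\ y_l,\ z_l,\ w_{li},\ f_{li}.\tag{2}$$
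The segment $e_{il}z_i$ crosses $e_{li}x_{il}$, so $e_{il}\to e_{li}$. The segment $f_{li}w_{il}$ crosses $f_{il}y_i$, so $f_{li}\to f_{il}$. Exchanging $i$ and $l$ gives the opposite arrows.

The order $e_{il},y_i,z_i,f_{ij}$ shows that $e_{il}\to f_{ij}$ for all neighbors $l,j$ of $i$. If $l\le_i j$, we also have the cyclic order $e_{il},f_{ij},x_{li},w_{ji}$, which gives $f_{ij}\to e_{il}$.

a) We check that the prescribed triangles of $T$ do not overlap. For fixed $i$, those on the sides $e_{il}$ share the apex $z_i$. They span an arc that contains no vertex of any other prescribed triangle of $T$.

The two triangles on $f_{il}$ and $f_{li}$ are disjoint by (2). Triangles belonging to disjoint edges of $\Gamma$ are disjoint because these edges do not cross. For edges $il$ and $ij$ with $l<_i j$, the counterclockwise order is
$$w_{ij}f_{ij},\quad w_{il}f_{il},\quad w_{li}f_{li},\quad w_{ji}f_{ji},$$
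so their triangles are disjoint too. The same argument applies to $T'$, with the apex $y_i$ and the blocks $e_{il}x_{il}$ in place of $z_i$ and $w_{il}f_{il}$.

Complete both families to triangulations in any way. By c), the two unmarked edges of each prescribed triangle of $T$ cross an edge of $T'$. Hence a common diagonal of $T$ and $T'$ is not one of these edges. Flip it in $T$. This preserves the prescribed triangles, and the new diagonal does not belong to $T'$. Repeating this step removes all common diagonals.

b) The segments $z_ix_{li}$ and $y_iw_{li}$ are clearly distinct. By (2), $z_ix_{li}$ separates $e_{li}$ from both its apexes, and $y_iw_{li}$ separates $f_{li}$ from both its apexes. So each of these segments crosses an edge of $T$ and an edge of $T'$, and belongs to neither. ∎

## §5. Application to Conjecture 1

Let $\mu(il)\in\{1,2\}$ be the number of triangles of $\Gamma$ containing the edge $il$. Give both $e_{il}$ and $f_{il}$ the weight $\mu(il)$. Then add $1$ to the weights of $e_{i,i+1}$ and $f_{i,i-1}$ for every $i$. Call the resulting weight function $\omega$. Since $\Gamma$ has $k-2$ triangles,
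$$\omega(E)=12(k-2)+2k=14k-24 .$$

**Theorem 2.** *For every $k\ge3$ there is a sequence of pairs along which*
$$\liminf\frac{\operatorname{flip}(T,T')}{\operatorname{tet}(T,T')}\ge\frac{11k-19}{7k-12}.$$
*In particular, $\gamma\ge11/7$, and Conjecture 1 is false.*

*Proof.* Blow up the marked pair of §4 with $\beta=\lambda\omega$, where $\lambda$ is a positive integer. Lemmas 3 and 4 give
$$\operatorname{tet}\le(14k-24)\lambda+q+2m-4 .$$
Lemma 2 and Theorem 3 below give
$$\operatorname{flip}\ge\big(2(14k-24)-(6k-10)\big)\lambda-q(q-1)=(22k-38)\lambda-q(q-1).$$
Let $\lambda\to\infty$, and then $k\to\infty$. ∎

**Theorem 3.** *Every independent set $A$ in the marked pair of §4 has $\omega(A)\le6k-10$.*

*Proof.* For a triangle $\Delta$ of $\Gamma$, let $\nu(\Delta)$ count the elements of $A$ among the twelve sides $e_{il},f_{il}$ with $i,l\in\Delta$. For a vertex $i$, let $\nu(i)=|A\cap\{e_{i,i+1},f_{i,i-1}\}|$. Then
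$$\omega(A)=\sum_\Delta\nu(\Delta)+\sum_i\nu(i).\tag{3}$$
By Lemma 4c), $\nu(i)\le1$. Also $\nu(\Delta)\le6$, because the twelve sides form six couples $\{e_{il},e_{li}\}$ and $\{f_{il},f_{li}\}$, each containing at most one element of $A$.

If both $e_{il}$ and $f_{ij}$ lie in $A$, then $j<_i l$ by Lemma 4c). We can therefore split the list of neighbors of $i$ into an initial and a final part, possibly empty, so that
$$f_{ij}\in A\ \Rightarrow\ j\text{ is in the initial part},\qquad e_{il}\in A\ \Rightarrow\ l\text{ is in the final part}.$$
Fix such a splitting for every $i$. If both parts are nonempty, the split falls between two consecutive neighbors. These form a triangle of $\Gamma$ with $i$, and we say that $i$ *points to* this triangle. In that case $i+1$ is in the initial part and $i-1$ is in the final part, so $\nu(i)=0$.

Suppose that no vertex points to $\Delta$. Then, for each vertex $i$ of $\Delta$, the other two vertices lie in the same part of the list of $i$. Label $i$ "initial" or "final" accordingly. Two vertices $i,l$ of $\Delta$ have the same label. If it is "initial", $A$ misses the couple $\{e_{il},e_{li}\}$. If it is "final", $A$ misses $\{f_{il},f_{li}\}$. In both cases $\nu(\Delta)\le5$.

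Let $p$ be the number of vertices that point to a triangle. The first sum in (3) is at most $5(k-2)+p$, and the second is at most $k-p$. Their total is at most $6k-10$. ∎

**Remarks.** 1. Already $k=3$ gives the ratio $14/9>3/2$. With $k=3$ and $\lambda=300$ we get a pair on a $5442$-gon with $\operatorname{flip}\ge8268$ and $\operatorname{tet}\le5492$. We have not tried to minimize the size of this counterexample.

2. The linear programming bound of Mathieu and Thurston (see [4]) is the least $\ell^1$-norm of a real 3-chain filling $\Sigma(T,T')$. It is at most $\operatorname{tet}(T,T')$, so Theorem 2 applies to it as well.

## §6. Short flip sequences for blow-ups

We now turn to the upper bound. The aim of this section is to save a fixed fraction of the $2\beta(E)$ flips in any blow-up, with an error that is only linear in $m$.

**Theorem 4.** *For every marked pair and every $\beta$,*
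$$\operatorname{flip}(T_\beta,T'_\beta)\le\tfrac{19}{10}\beta(E)+4(m-3)+9q .$$

Call a set $G\subset E$ *straight* if the vertices of the polygon can be numbered consecutively, starting anywhere and in either direction, so that
$$b(e)<e<a(e)\qquad\text{for all }e\in G.$$
The *hull* of $G$ is the convex hull of the sides in $G$ and their apexes.

**Lemma 5.** *Let $G$ be straight. Its hull has a sequence of at most $9|G|$ flips along which the triangle on each $e\in G$ changes exactly once, from the apex $a(e)$ to the apex $b(e)$.*

*Proof.* Let $e_1<\dots<e_p$ be the sides in $G$. Write $e_j=u_jv_j$ with $u_j<v_j$, and let $a_j,b_j$ be the apexes. Put $S_j=u_jv_ja_j$ and $S'_j=u_jv_jb_j$. Let $c$ be the first vertex of the hull.

For $0\le h\le p$, the triangles $S'_1,\dots,S'_h,S_{h+1},\dots,S_p$ do not overlap. The rest of the hull consists of the following polygons:

- a polygon $L_j$ behind the edge $b_ju_j$, for each $j\le h$;
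- a polygon $R_j$ behind the edge $v_ja_j$, for each $j>h$;
- a central polygon, which contains the first and the last vertex.

The polygons $L_j$ and $R_j$ may degenerate to edges, and they do not depend on $h$. Triangulate each of them in a fixed way, and use the fan at $c$ in the central polygon. Call the resulting triangulation $U_h$.

Let $\ell_j$ be the number of vertices of $L_j$ strictly between $b_j$ and $u_j$. Let $r_j$ be the number of vertices of $R_j$ strictly between $v_j$ and $a_j$. In $U_{h-1}$, the central polygon has $u_ha_h$ as a side, and its vertices from $b_h$ to $u_h$ are those of $L_h$. We pass from $U_{h-1}$ to $U_h$ in three steps, in which $c=b_h$ is allowed.

1. The polygon spanned by $c$, $L_h$ and $a_h$ is triangulated as a fan and has at most $\ell_h+4$ vertices. By Lemma 1, at most $\ell_h+1$ flips produce the triangle $b_hu_ha_h$ and the chosen triangulation of $L_h$.
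2. Flip $u_ha_h$ to $b_hv_h$. This replaces $S_h$ by $S'_h$.
3. Use at most $r_h+1$ flips to turn the polygon spanned by $c$, $b_h$ and $R_h$ into the fan at $c$.

Only step 2 changes a triangle on a side in $G$. The hull has at most $4p$ vertices. Each of them is counted by at most one $\ell_j$, and the vertices $u_1,\dots,u_p$ are counted by none. So $\sum\ell_j\le3p$. Similarly $\sum r_j\le3p$, and the total number of flips is at most $9p$. ∎

**Lemma 6.** *The set $E$ can be partitioned into ten classes, each of which is a disjoint union of straight sets whose hulls have pairwise disjoint interiors.*

The proof is given in the Appendix.

*Proof of Theorem 4.* Choose a class $A$ from Lemma 6 with $\beta(A)\ge\beta(E)/10$. In each of its hulls take the first triangulation of the sequence from Lemma 5, and extend these to a triangulation $U$ of the $m$-gon. Running the sequences one after another leads from $U$ to a triangulation $U'$ in at most $9q$ flips.

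The triangulations $T$ and $U$ have the same triangles on the sides in $A$, and so do $U'$ and $T'$. By Lemma 1, we obtain a sequence from $T$ to $T'$ of length at most $4(m-3)+9q$, along which the triangle on each $e\in A$ changes exactly once.

We lift this sequence to the blow-up. Let $v_0,\dots,v_{\beta(e)+1}$ be the path replacing $e$.

If $e\notin A$, flip $a(e)v_j$ to $v_0v_{j+1}$ for $j=1,\dots,\beta(e)$ in $T_\beta$, and do the same with $b(e)$ in $T'_\beta$. This costs $2\beta(e)$ flips. Afterwards $e$ is a common diagonal with the same triangulation behind it, and we treat it as a side.

If $e\in A$, the flip that changes the triangle on $e$ takes place in the quadrilateral spanned by $e$, $a(e)$ and $b(e)$. This quadrilateral has no other marked side. Orient the path so that the flip removes $a(e)v_0$. Replace it by the $\beta(e)+1$ flips of $a(e)v_j$ to $b(e)v_{j+1}$, for $j=0,\dots,\beta(e)$.

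All other flips are performed unchanged. The length has grown by $2\beta(E)-\beta(A)\le\frac{19}{10}\beta(E)$. ∎

## §7. An upper bound for the ratio

**Theorem 5.** *For every pair on an $n$-gon, the number $K=\operatorname{tet}(T,T')-(n-3)$ is nonnegative, and*
$$\operatorname{flip}(T,T')\le\tfrac{19}{10}(n-3)+184K.\tag{4}$$
*Consequently, $\operatorname{flip}(T,T')\le1.999\operatorname{tet}(T,T')$.*

Call a vertex *plain* if it lies on exactly one diagonal of $T$ and exactly one diagonal of $T'$. Let $\tau$ be a triangulated ball with boundary $\Sigma=\Sigma(T,T')$. A simplex of $\tau$ is *interior* if it does not belong to $\Sigma$. An interior triangle is *splitting* if its three edges belong to $\Sigma$. The next proof counts tetrahedra with two boundary faces, as is done in [7, Lemma 3.5] and [4].

**Lemma 7.** *Suppose that $\tau$ has $t=n-3+K\ge2$ tetrahedra and no splitting triangle. Then $K\ge1$, and at most $12K$ vertices of the polygon are not plain.*

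*Proof.* A tetrahedron has at most two faces in $\Sigma$. Otherwise it would have a splitting face or would be all of $\tau$. Call it *thin* if it has exactly two. Since $\Sigma$ has $2n-4$ triangles,
$$\sum_\sigma\big(2-\#\{\text{faces of }\sigma\text{ in }\Sigma\}\big)=2t-(2n-4)=2(K-1),$$
where $\sigma$ runs over the tetrahedra. Hence $K\ge1$, and the number $y$ of tetrahedra that are not thin is at most $2(K-1)$. These tetrahedra have $2y+2(K-1)\le6(K-1)$ interior faces, counted with multiplicity.

There are at least $n-1-K$ thin tetrahedra, each with two interior faces. So at least
$$(n-1-K)-3(K-1)=n+2-4K$$
triangles are shared by two thin tetrahedra.

Let $abvv'$ be thin, with boundary faces $avv'$ and $bvv'$. Since there is no splitting triangle, $ab$ is an interior edge, and it is the only one in this tetrahedron. If the face $abv$ is shared with another thin tetrahedron, the latter must be $abvv''$, with boundary faces $avv''$ and $bvv''$. In this case we call $v$ a *joint*.

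The link of $v$ in $\tau$ is a disk, so it consists of just the triangles $abv'$ and $abv''$. Thus $v$ lies on no interior edge, and $abv$ is the only interior triangle at $v$. It follows that there are at least $n+2-4K$ joints, and that $a$ and $b$ are not joints.

The neighbors of the joint $v$ in $\Sigma$ are $a,v',b,v''$, in this cyclic order. Two of the four edges at $v$ are sides of the polygon. If they are opposite, $v$ is plain. Otherwise one of them is $va$ or $vb$, so $v$ is joined by a side to a vertex that is not a joint. There are at most $4K-2$ such vertices, each lying on two sides. Hence at most $3(4K-2)$ vertices are not plain. ∎

*Proof of Theorem 5.* We prove $K\ge0$ and (4) for any ball $\tau$ with boundary $\Sigma$ and $t=n-3+K$ tetrahedra, by induction on $t$. If $t=1$, then $n=4$ and the flip distance is $1$.

Suppose that $\tau$ has a splitting triangle $xyz$. It is not a triangle of $T$ or $T'$, so its edges include a diagonal of each. After renaming the vertices and possibly exchanging $T$ and $T'$, we may assume that $xz$ is a diagonal of $T'$, while $xy$ and $yz$ are edges of $T$.

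Let $\Pi_2$ be the part of the polygon on the same side of $xz$ as $y$. Let $\Pi_1$ be the union of the other part with the triangle $xyz$. Define two smaller pairs.

- On $\Pi_1$, let $T_1$ be the restriction of $T$, and let $T_1'$ consist of $xyz$ and the triangles of $T'$ beyond $xz$.
- On $\Pi_2$, let $T_2$ consist of $xyz$ and the triangles of $T$ beyond $xy$ and $yz$, and let $T_2'$ be the restriction of $T'$.

Flipping first in $\Pi_1$ and then in $\Pi_2$ gives
$$\operatorname{flip}(T,T')\le\operatorname{flip}(T_1,T_1')+\operatorname{flip}(T_2,T_2').$$
By Alexander's theorem, the properly embedded disk $xyz$ cuts $\tau$ into two balls. Their boundaries are $\Sigma(T_1,T'_1)$ and $\Sigma(T_2,T'_2)$. Both $t$ and $n-3$ are additive in this decomposition, so the induction hypothesis gives the claim.

Now suppose that there is no splitting triangle. By Lemma 7, $K\ge1$ and the number $r$ of vertices that are not plain is at most $12K$. Also $r>0$, since $T$ has a vertex lying on no diagonal. The plain vertices therefore form at most $r$ maximal runs along the boundary.

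If two consecutive vertices are plain, their diagonals end at the apexes of the side between them. So all the vertices of a run of length at least two have the same neighbor across $T$ and the same neighbor across $T'$. These two neighbors are not plain.

In each such run, delete all vertices except the first and the last, and mark the side joining these two. We obtain a marked pair with $q\le r$ and $m\le3r$. The pair $(T,T')$ is its blow-up with $\beta(E)=n-m$. By Theorem 4,
$$\operatorname{flip}(T,T')\le1.9(n-3)+2.1(m-3)+9q\le1.9(n-3)+15.3\,r\le1.9(n-3)+184K .$$
This proves (4).

Finally, Lemma 1 gives $\operatorname{flip}(T,T')\le2(n-3)$. Add this inequality with weight $0.99$ to (4) with weight $0.01$:
$$\operatorname{flip}(T,T')\le1.999(n-3)+1.84K\le1.999\operatorname{tet}(T,T').\qquad∎$$

## Appendix: partition into straight sets

*Proof of Lemma 6.* Number the vertices consecutively so that the side joining the last vertex to the first is unmarked. As in [3], sort the marked sides into six types according to the order of $e$, $a(e)$ and $b(e)$.

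Each of the two types with $e$ in the middle is a straight set. The other four types are permuted transitively by reversing the numbering and exchanging $T$ with $T'$. Neither operation affects straightness or hulls. So it suffices to split
$$F=\{e\in E: a(e)<b(e)<e\}$$
into two classes of the required kind. This gives $2+4\cdot2=10$ classes.

Since edges of one triangulation do not cross, any $e,f\in F$ satisfy
$$a(e)<f<e\ \Rightarrow\ a(e)\le a(f),\qquad b(e)<f<e\ \Rightarrow\ b(e)\le b(f).\tag{5}$$
Say that $e$ *reaches* $f$ if $a(f)<b(e)<f<e$. In that case $a(e)\le a(f)$ and $b(e)\le b(f)$, by (5).

Go through $F$ in decreasing order, and declare a side a *leader* if no leader chosen so far reaches it. Then no leader reaches another. The *group* $G(e)$ of a leader $e$ consists of $e$ and all the sides it reaches.

a) *The groups partition $F$ and are straight.* Every side lies in some group. If leaders $e>e'$ both reached $f$, we would have $a(e')\le a(f)<b(e)<f<e'<e$, and $e$ would reach $e'$. So the groups are disjoint.

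For $f\in G(e)$ we have $a(f)<b(e)\le b(f)<f$. Renumbering the vertices cyclically so that $b(e)$ comes first gives $b(f)<f<a(f)$. Thus $G(e)$ is straight.

b) *All the sides that reach a given leader $h$ lie in one group.* Let $f>f'$ both reach $h$. Neither is a leader. Let $g$ be the leader that reaches $f'$. Then
$$a(f')<b(g)\le b(f')<h<f'<g .$$
Since $g$ does not reach $h$, we get $b(g)\le a(h)<b(f)$.

If $g<f$, then $b(f)<h<g<f$, and (5) gives $b(f)\le b(g)$, a contradiction. So $f<g$. Next, $a(f)<h<f'<f$, so (5) gives $a(f)\le a(f')$. Hence $a(f)<b(g)<f<g$, that is, $f\in G(g)$.

Join $G(e)$ to $G(h)$ whenever some member of $G(e)$ reaches the leader $h$; this forces $e>h$. By b), each group is joined to at most one group with a larger leader. The resulting graph is therefore a forest. Color it properly with two colors.

c) *The hulls of two groups that are not joined have disjoint interiors.* Let $h<e$ be their leaders, and let $I$ be the interval from $a(h)$ to the larger endpoint of $h$. All the vertices of the hull of $G(h)$ lie in $I$. We show that no endpoint or apex of a side $f\in G(e)$ lies strictly inside $I$.

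- If $f<a(h)$, this is clear.
- If $a(h)<f<h$, then $e$ reaches $f$. By (5), $a(h)\le a(f)<b(e)<h<e$, so $e$ reaches $h$. This case is impossible.
- If $f>h$, then $a(h)<a(f)<h$ is excluded by (5). The inequalities $a(h)<b(f)<h$ are excluded because $f$ does not reach $h$.

Thus the chord joining the ends of $I$ separates the two hulls.

By a) and c), the two colors give the required classes. ∎
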